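\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[An elementary proof of the Weyl inequality]
{An elementary proof of the Weyl inequality for $\tau$-measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dodds, Dodds, Sukochev and Zanin that the determinant function $\Lambda$ is submultiplicative on the algebra $L_{\log_+}(\tau)$ associated with an arbitrary semifinite von Neumann algebra. The proof combines the tangent line inequality for the logarithm with the factorization of a positive operator into $n$ equal factors, and uses no theory of determinants. The multiplicativity theorem of Haagerup and Schultz, on which the original proof depends, is obtained as a corollary.
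\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. In their work on logarithmic submajorization, Dodds, Dodds, Sukochev and Zanin \cite{DDSZ} considered the determinant function
\[
\Lambda(t;x)=\exp\left(\int_0^t\log\mu(s;x)\,ds\right),\qquad t>0,
\]
on the algebra $L_{\log_+}(\tau)$ of those $\tau$-measurable operators $x$ for which $\log_+\mu(x)$ is integrable near the origin. Here $\mu(x)$ is the singular value function of $x$. Their main result (\cite{DDSZ}, Theorem 4.2) is the Weyl inequality
\begin{equation}\label{eqW}
\Lambda(t;xy)\leq\Lambda(t;x)\Lambda(t;y),\qquad x,y\in L_{\log_+}(\tau),\quad t>0,
\end{equation}
from which they derive H\"older type inequalities and a theorem on uniform majorization. For compact operators in Hilbert space, \eqref{eqW} is due to Horn \cite{Ho}. The function $\Lambda$ originates with Grothendieck \cite{G}, and \eqref{eqW} was established by Fack \cite{Fa} for $\tau$-compact elements of $\M$, and by Fack and Kosaki \cite{FaKo} for operators which are bounded or whose singular values have at most power growth at the origin.

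These results rest on the multiplicativity of a determinant. The proof in \cite{DDSZ} passes to a corner $r\M r$ of finite trace, identifies the singular value functions of the compressions of the two factors and of their product, and then applies the multiplicativity theorem of Haagerup and Schultz \cite{HS}. That theorem depends in turn on the theorem of Fuglede and Kadison \cite{FK}, which is proved by differentiating the trace of a holomorphic function along a path of operators.

The purpose of this note is to prove \eqref{eqW}, in full generality, without any of these steps. We work with the non-negative functional $N(x)=\tau(\log_+|x|)$. The inequality $\log\lambda\leq\lambda-1$ yields, for bounded operators, the crude estimate
\[
N(xy)\leq N(y)+\|x\|_\infty^2N(x).
\]
Applied $n$ times to $|x|^{1/n}$, this estimate improves itself: the constant $\|x\|_\infty^2$ becomes $\|x\|_\infty^{2/n}$. Hence $N(xy)\leq N(x)+N(y)$, and Fatou's lemma removes the assumption of boundedness. This is done in Section 3. In Section 4, a rescaling of $x$ and $y$ gives \eqref{eqW} (Theorem~\ref{thmW}), and the theorem of Haagerup and Schultz follows (Corollary~\ref{corHS}). All that is assumed is listed in Section 2.

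Several of the ingredients are well known. For matrices, $N$ is the total logarithmic size of O.~Nevanlinna \cite{Nev}, and its subadditivity is a familiar consequence of \eqref{eqW}; here the implication is reversed. Lemma~\ref{lemK} is a case of Klein's inequality, and we prove it by the argument of Peierls; see \cite{Ca} for both. Cutting off the singular values at the level $\mu(t;x)$ is a device used in \cite{DDSZ}, Lemma 4.4 and, for matrices, by Li and Mathias \cite{LM}. The factorization into roots may be viewed as a discrete substitute for the path of Fuglede and Kadison. Our contribution is the self-improving estimate above and the resulting proof of \eqref{eqW}, which we have not found in the literature.

\section{Preliminaries and notation}

The identity of $\M$ is written $\one$ and the operator norm $\|\cdot\|_\infty$. We denote by $S(\tau)$ the $*$-algebra of $\tau$-measurable operators, and by $e^{|x|}$ the spectral measure of $|x|$. For $x\in S(\tau)$, the function
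\[
\mu(t;x)=\inf\{\lambda\geq0:\tau(e^{|x|}(\lambda,\infty))\leq t\},\qquad t>0,
\]
is finite, non-increasing and right-continuous, and depends only on $|x|$. A sequence $x_n$ converges to $x$ in measure if and only if $\mu(t;x_n-x)\to0$ for every $t>0$. Multiplication in $S(\tau)$ is jointly continuous for this convergence \cite{Ne}, and $xe^{|x|}[0,n]\to x$ in measure.

We use the following basic facts from \cite{FaKo}, Lemma 2.5, Corollary 2.8 and Lemma 3.4. Let $x,y,x_n\in S(\tau)$.
\begin{enumerate}
\item[(a)] If $\lambda>0$ and $w\in\M$, then $\mu(\lambda x)=\lambda\mu(x)$ and $\mu(xw)\leq\|w\|_\infty\mu(x)$. If $0\leq x\leq y$, then $\mu(x)\leq\mu(y)$.
\item[(b)] If $f$ is continuous and non-decreasing on $[0,\infty)$ with $f(0)=0$, then
\[
\tau(f(|x|))=\int_0^\infty f(\mu(s;x))\,ds.
\]
\item[(c)] If $x_n\to x$ in measure, then $\mu(s;x)\leq\liminf_n\mu(s;x_n)$ for all $s>0$.
\end{enumerate}
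Finally, if $(p_j)$ is a countable family of mutually orthogonal projections in $\M$ with sum $\one$, then normality of the trace gives
\begin{equation}\label{eqSum}
\tau(z)=\sum_j\tau(z^{1/2}p_jz^{1/2})=\sum_j\tau(p_jzp_j),\qquad 0\leq z\in\M.
\end{equation}
The trace will be applied only to positive operators, and may take the value $+\infty$.

\section{The algebra $L_{\log_+}(\tau)$}

Write $\log_+\lambda=\log\max\{\lambda,1\}$ for $\lambda\geq0$. As in \cite{DDSZ}, an operator $x\in S(\tau)$ belongs to $L_{\log_+}(\tau)$ if $\log_+|x|\in L_1(\tau)+\M$ or, equivalently, if
\[
\int_0^t\log_+\mu(s;x)\,ds<\infty
\]
for one, and then for all, $t>0$. For any $x\in S(\tau)$, we put
\[
N(x)=\tau(\log_+|x|)=\int_0^\infty\log_+\mu(s;x)\,ds\in[0,\infty].
\]
Note that $N(|x|^r)=rN(x)$ for $r>0$ and that, by (a), $N(x)\leq N(y)$ whenever $0\leq x\leq y$. The object of this section is the following inequality.

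\begin{prop}\label{propN}
If $x,y\in S(\tau)$, then $N(xy)\leq N(x)+N(y)$.
\end{prop}

Two short lemmas are needed.

\begin{lem}\label{lemK}
Let $c=\sum_j\lambda_jp_j\in\M$, where $\lambda_j\geq1$ and $(p_j)$ is a countable family of mutually orthogonal projections in $\M$ with sum $\one$. If $0\leq h\in\M$, then
\[
\tau(\log(c+h))\leq\tau(\log c)+\tau(c^{-1/2}hc^{-1/2}).
\]
\end{lem}

\begin{proof}
Fix $j$. Since $\log\lambda\leq\log\lambda_j+\lambda_j^{-1}(\lambda-\lambda_j)$ for all $\lambda>0$, the functional calculus of the operator $c+h\geq\one$ gives
\[
0\leq\log(c+h)\leq(\log\lambda_j)\one+\lambda_j^{-1}(c+h-\lambda_j\one).
\]
Multiplying on both sides by $p_j$, and using $cp_j=\lambda_jp_j$, we obtain
\[
p_j\log(c+h)p_j\leq(\log\lambda_j)p_j+\lambda_j^{-1}p_jhp_j
=p_j\bigl(\log c+c^{-1/2}hc^{-1/2}\bigr)p_j.
\]
Now take traces, sum over $j$ and apply \eqref{eqSum}.
\end{proof}

\begin{lem}\label{lemCrude}
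If $x,y\in\M$, then $N(xy)\leq N(y)+\|x\|_\infty^2N(x)$.
\end{lem}

\begin{proof}
Let $v$ be the positive part of $x^*x-\one$. Since $\lambda-1\leq\lambda\log\lambda$ for $\lambda\geq1$, we have
\begin{equation}\label{eqv}
x^*x\leq\one+v,\qquad \tau(v)\leq\|x\|_\infty^2\,\tau(\log_+(x^*x))=2\|x\|_\infty^2N(x).
\end{equation}
Fix $\gamma>1$. Let $g(s)$ be the least number of the form $\gamma^k$, $k\in\mathbb Z$, with $\gamma^k\geq s$ if $s>0$, and let $g(0)=0$. Then $g$ takes countably many values and $s\leq g(s)\leq\gamma s$. Therefore $c=\exp g(\log_+(y^*y))$ has the form required in Lemma~\ref{lemK}, and
\begin{equation}\label{eqc}
y^*y\leq c,\qquad \tau(\log c)\leq2\gamma N(y).
\end{equation}
In particular, $w=yc^{-1/2}$ is a contraction, so that
\[
\tau(w^*vw)=\tau(v^{1/2}ww^*v^{1/2})\leq\tau(v).
\]
As $|xy|^2\leq y^*(\one+v)y\leq c+y^*vy$, Lemma~\ref{lemK} with $h=y^*vy$ yields
\[
2N(xy)\leq\tau(\log(c+y^*vy))\leq\tau(\log c)+\tau(w^*vw)\leq\tau(\log c)+\tau(v).
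\]
Insert the bounds \eqref{eqv} and \eqref{eqc}, and let $\gamma\downarrow1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propN}]
Suppose first that $x,y\in\M$ and $x\neq0$, the case $x=0$ being trivial. Let $n\geq1$ and $a=|x|^{1/n}$. Then $\|a\|_\infty=\|x\|_\infty^{1/n}$, $N(a)=N(x)/n$ and $|xy|=|a^ny|$. Applying Lemma~\ref{lemCrude} to the products $a\cdot a^{k-1}y$, for $k=1,\dots,n$, we find that
\[
N(xy)=N(a^ny)\leq N(y)+n\|a\|_\infty^2N(a)=N(y)+\|x\|_\infty^{2/n}N(x).
\]
The assertion follows on letting $n\to\infty$.

For general $x,y\in S(\tau)$, put $x_n=xe^{|x|}[0,n]$ and $y_n=ye^{|y|}[0,n]$. These operators are bounded, $\mu(x_n)\leq\mu(x)$, $\mu(y_n)\leq\mu(y)$, and $x_ny_n\to xy$ in measure. By (c), Fatou's lemma and the bounded case,
\[
N(xy)\leq\liminf_nN(x_ny_n)\leq N(x)+N(y).\qedhere
\]
\end{proof}

\section{The determinant function}

For $x\in L_{\log_+}(\tau)$ and $t>0$, the integral $\int_0^t\log\mu(s;x)\,ds$ exists in $[-\infty,\infty)$, and $\Lambda(t;x)$ denotes its exponential, with $\exp(-\infty)=0$. We can now prove the main theorem of \cite{DDSZ}.

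\begin{thm}[Weyl inequality]\label{thmW}
If $x,y\in L_{\log_+}(\tau)$, then $xy\in L_{\log_+}(\tau)$ and
\[
\Lambda(t;xy)\leq\Lambda(t;x)\Lambda(t;y),\qquad t>0.
\]
\end{thm}

\begin{proof}
Fix $t>0$. For $z\in S(\tau)$ and $\lambda>0$,
\begin{equation}\label{eqCut}
\begin{split}
\int_0^t\log\max\{\mu(s;z),\lambda\}\,ds
&=t\log\lambda+\int_0^t\log_+\mu(s;z/\lambda)\,ds\\
&\leq t\log\lambda+N(z/\lambda).
\end{split}
\end{equation}
Equality holds if $\lambda\geq\mu(t;z)$, since then $\log_+\mu(s;z/\lambda)=0$ for $s\geq t$. Take $\alpha>\mu(t;x)$ and $\beta>\mu(t;y)$. By \eqref{eqCut}, Proposition~\ref{propN} for $x/\alpha$ and $y/\beta$, and the case of equality in \eqref{eqCut},
\begin{align*}
\int_0^t\log\max\{\mu(s;xy),\alpha\beta\}\,ds
&\leq t\log\alpha+N(x/\alpha)+t\log\beta+N(y/\beta)\\
&=\int_0^t\log\max\{\mu(s;x),\alpha\}\,ds\\
&\qquad+\int_0^t\log\max\{\mu(s;y),\beta\}\,ds.
\end{align*}
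The last two integrals are finite because $x,y\in L_{\log_+}(\tau)$. Hence $xy\in L_{\log_+}(\tau)$, and the left hand side is at least $\log\Lambda(t;xy)$.

Let $\alpha\downarrow\mu(t;x)$ and $\beta\downarrow\mu(t;y)$. Since singular value functions are non-increasing, the integrands on the right decrease on $(0,t)$ to $\log\mu(s;x)$ and $\log\mu(s;y)$. By monotone convergence, their integrals decrease to $\log\Lambda(t;x)$ and $\log\Lambda(t;y)$, whether these are finite or $-\infty$. This proves the theorem.
\end{proof}

If $\tau(\one)<\infty$, then $\mu(x)$ on $(0,\tau(\one))$ has the same distribution as $|x|$, so that
\[
\Delta(x):=\Lambda(\tau(\one);x)=\exp\left(\int_{[0,\infty)}\log\lambda\,d(\tau e^{|x|})(\lambda)\right),\qquad x\in L_{\log_+}(\tau),
\]
is the Fuglede--Kadison determinant as extended in \cite{HS}. Its multiplicativity was not used above, and it may now be deduced.

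\begin{cor}[Haagerup and Schultz \cite{HS}]\label{corHS}
If $\tau(\one)<\infty$ and $x,y\in L_{\log_+}(\tau)$, then $\Delta(xy)=\Delta(x)\Delta(y)$.
\end{cor}

\begin{proof}
Theorem~\ref{thmW} gives $\Delta(xy)\leq\Delta(x)\Delta(y)$, which settles the case $\Delta(x)=0$. If $\Delta(x)>0$, then $\log$ is integrable with respect to $\tau e^{|x|}$. In particular $|x|$ is injective, and its inverse is $\tau$-measurable because the trace is finite. Moreover, $|x|^{-1}\in L_{\log_+}(\tau)$ and $\Delta(|x|^{-1})=\Delta(x)^{-1}$. Since $\mu(|x|y)=\mu(xy)$, Theorem~\ref{thmW} applied to $y=|x|^{-1}\cdot|x|y$ gives $\Delta(y)\leq\Delta(x)^{-1}\Delta(xy)$.
\end{proof}

\end{document}
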